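\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\def\R{{\mathbb R}}
\def\Pp{{\mathbb P}}
\def\Ee{{\mathbb E}}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\d{{\rm d}}
\def\e{{\mathbf e}}
\def\I{{\mathbf 1}}
\def\ep{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\allowdisplaybreaks

\title{A Comparison Principle and Sharp Laws of the Iterated Logarithm for Markov Processes of Pure-Jump Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two classes of Markov processes of pure-jump type, those without drift and the symmetric ones, we show that the maximal displacement has the same tail, up to constants and at all times and distances, as that of a L\'evy process with comparable jumping kernel. No moment, scaling or continuity condition is imposed; the symmetric case uses a unimodality condition. Consequently every limsup law of the L\'evy process passes to the Markov process. For kernels with bounded second moment, we find the optimal tail condition for Khintchine's law of the iterated logarithm, and prove this law with sharp constants.
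\end{abstract}

\section{Introduction}

The growth of a symmetric L\'evy process $Z$ of pure-jump type can be read from its L\'evy measure $\nu\neq0$. The best known instance is Khintchine's law of the iterated logarithm (LIL): the upper limit of $|Z_t|/\sqrt{t\log\log t}$ as $t\to\infty$ is positive and finite if and only if $\nu$ has finite second moment (\cite[Proposition 48.9]{Sa} and \cite{Str}). For a Markov process $X$ on $\R^d$ whose jumping kernel $N(x,\d z)$ depends on the position, this suggests two questions. {\it Does the size of the kernel determine the growth of the paths? Which moment condition is responsible for the LIL?}

Shiozawa and Wang \cite{SW} proved the LIL when $X$ is a martingale, $N$ is non-degenerate, and all the measures $N(x,\cdot)$ lie below one measure with finite second moment. Their proof rests on the martingale LIL of J.-G. Wang \cite{W}, and they suggested that the second moment should be necessary. A symmetric process is in general not a martingale, and for such processes the LIL has been derived from heat kernel estimates. This was done in \cite{SW19} for kernels with a density bounded at infinity by $c|z|^{-d-2}(\log|z|)^{-1-\ep}$. Bae, Kang, Kim and Lee \cite{BKKL} showed that the LIL is equivalent to the second moment condition when the density is comparable to a radial function with weak scaling. Other limsup laws are obtained in \cite{KKW} from two-sided heat kernel estimates, in \cite{CKL} from assumed estimates on exit times and on the tail of the kernel, and in \cite{Ku} for L\'evy-type processes in small time.

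In this paper we answer both questions, for processes without drift and for symmetric processes. Put $X_t^*=\sup_{s\le t}|X_s-X_0|$. Our first result (Theorem \ref{thm:tail}) says that $\nu\le N(x,\cdot)\le\kappa\nu$ implies
\begin{equation}\label{eq:comp}
C^{-1}\Pp(Z_t^*\ge Cr)\le \Pp_x(X_t^*\ge r)\le C\,\Pp(Z_t^*\ge r/C),\qquad t,r>0,
\end{equation}
with $C$ depending only on $d$ and $\kappa$. For processes without drift, $\nu$ is an arbitrary even L\'evy measure. For symmetric processes, $\nu$ may be any isotropic unimodal L\'evy measure, and Example \ref{ex:lattice} shows that some restriction is needed. It follows that, for {\it every} non-decreasing function $\varphi$, the upper limits of $X_t^*/\varphi(t)$ and $Z_t^*/\varphi(t)$ are comparable, both at zero and at infinity (Theorem \ref{thm:limsup}). In particular, the second moment condition is necessary and sufficient for the LIL in both classes.

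Our second result concerns kernels which need not be comparable to any L\'evy measure. Suppose that $X$ is a martingale or is symmetric, and that $N$ is non-degenerate and has bounded second moment. This alone does not imply the LIL. We prove that the LIL holds, with sharp constants, if
\begin{equation}\label{eq:T}
\int^{\infty}\frac{r\,\Phi(r)}{\log\log r}\,\d r<\infty,\qquad \Phi(r):=\sup_x N(x,\{|z|>r\}),
\end{equation}
and that no weaker condition on $\Phi$ suffices (Theorems \ref{thm:lil} and \ref{thm:opt}). The hypotheses of \cite{SW19,SW} imply the stronger condition $\int^\infty r\Phi(r)\,\d r<\infty$. Condition \eqref{eq:T} is the counterpart of the moment condition in the LIL of Ledoux and Talagrand \cite{LT} for Banach spaces. We do not discuss whether the upper limits at infinity are non-random.

The main step towards \eqref{eq:comp} is an exit time estimate for symmetric processes without scaling. Such estimates are due to Pruitt \cite{Pr} for L\'evy processes and to Schilling \cite{Sc} for Feller processes; see \cite{BK} for symmetric chains with bounded second moment. We use Stampacchia's truncation method \cite{Sta}. Without scaling there is no Sobolev inequality. Instead, we absorb the drift created by the jumps of each size in the extra positive term of the non-local energy inequality, whose usefulness is known from \cite{CCV}. The explicit tail that we obtain is in the spirit of the estimates in \cite{La,HM} for independent sums. For the second result, the upper bound combines time reversal \cite{LZ,Ta} with a truncation of Fuk--Nagaev type as in \cite{EL}. The lower bound uses Nash's logarithmic functional \cite{Na} with a moving weight; see \cite{No} for related ideas for diffusions.

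Section \ref{sec:2} contains the comparison principle and its application to limsup laws. Section \ref{sec:3} treats kernels with bounded second moment.

We write $\la\cdot,\cdot\ra$ for the inner product, $\e_1,\dots,\e_d$ for the standard basis, $B(x,r)$ for an open ball, $|A|$ for Lebesgue measure and $\|\cdot\|_p$ for the norm of $L^p(\R^d;\d x)$. A measure is {\it even} if it is invariant under $z\mapsto-z$, and {\it isotropic unimodal} if it has the form $j(|z|)\,\d z$ with $j$ non-increasing. The positive constants $c$ and $C$ may change at each occurrence. In Subsections \ref{sub:tail} and \ref{sub:app} they depend only on $d$ and $\kappa$.

\section{Comparison with L\'evy processes}\label{sec:2}
\subsection{Preliminaries}

Let $N(x,\d z)$ be a Borel kernel from $\R^d$ to $\R^d\setminus\{0\}$ with $\sup_x\int(1\wedge|z|^2)\,N(x,\d z)<\infty$. Let $X$ be a conservative strong Markov process with c\`adl\`ag paths on a Borel set $E\subset\R^d$. We assume that $N$ is its jumping kernel, that is, the jump measure of $X$ has compensator $N(X_{t-},\d z)\,\d t$ under each $\Pp_x$. For $a>0$, let $M^a$ be the compensated sum of the jumps of length at most $a$. It is a square integrable martingale. We consider two classes of processes.

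We call $X$ {\it balanced} if, for every $a>0$,
$$X_t=X_0+M_t^a+\sum_{s\le t}\Delta X_s\I_{\{|\Delta X_s|>a\}}.$$
By \cite[Theorems II.2.34 and II.2.42]{JS}, this holds if $X$ solves the martingale problem on $C_b^2(\R^d)$ for the operator
$$u\mapsto\int\big(u(x+z)-u(x)-\la\nabla u(x),z\ra\I_{\{|z|\le1\}}\big)\,N(x,\d z)$$
and $\int_{\{a<|z|\le b\}}z\,N(x,\d z)=0$ for all $0<a<b<\infty$. The Hunt processes of \cite[Section 3]{SW} are balanced, and so is every symmetric L\'evy process of pure-jump type.

We call $X$ {\it symmetric} if $N(x,\d z)\,\d x$ is invariant under $(x,z)\mapsto(x+z,-z)$ and $X$ is the Hunt process of the regular Dirichlet form $(\E,\F)$ obtained by closing
$$\E(u,v)=\frac12\iint(u(x+z)-u(x))(v(x+z)-v(x))\,N(x,\d z)\,\d x$$
on $C_c^\infty(\R^d)$. This formula remains valid on $\F$. We put $\E(u)=\E(u,u)$ and denote the semigroup by $(P_t)$. The process is conservative \cite{GHM}. Here $E$ is the complement of a properly exceptional set, which we enlarge when necessary. We use the standard theory in \cite{FOT}. In particular, an almost everywhere inequality between quasi-continuous functions holds quasi-everywhere (q.e.).

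For a L\'evy measure $\nu$ and $r>0$, define
$$G(r)=\nu(\{|z|>r\}),\qquad K(r)=r^{-2}\int_{\{|z|\le r\}}|z|^2\,\nu(\d z),\qquad h(r)=G(r)+K(r).$$
We write $h_\nu$ when the measure has to be specified. Since $h(r)=2r^{-2}\int_0^r uG(u)\,\d u$, the function $h$ is non-increasing, $r^2h(r)$ is non-decreasing, and $(rh(r))'=2G(r)-h(r)$ a.e. For $0<s\le r$ we have
\begin{gather}
rh(r)+\int_s^r h(u)\,\d u=sh(s)+2\int_s^rG(u)\,\d u,\label{eq:h1}\\
h(r)\le (s/r)^2h(s)+G(s).\label{eq:h2}
\end{gather}

\begin{assum}\label{as:comp}
There are an even L\'evy measure $\nu\ne0$ and $\kappa\ge1$ such that $\nu\le N(x,\cdot)\le\kappa\nu$ for all $x$, and one of the following holds:
\begin{enumerate}
\item[{\rm(i)}] $X$ is balanced;
\item[{\rm(ii)}] $X$ is symmetric, and there is an isotropic unimodal measure $\mu\le\nu$ with $h_\nu\le\kappa h_\mu$.
\end{enumerate}
\end{assum}

If $\nu$ is isotropic unimodal, one takes $\mu=\nu$ in (ii).

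\subsection{Tail of the maximal displacement}\label{sub:tail}

Define
$$q(s,\rho)=\begin{cases}1,& sh(\rho)\ge1,\\ sG(\rho),& sh(\rho)<1,\end{cases}
\qquad\quad \Pi(t,r)=\sup_{k=1,2,\dots}e^{-k}\,q(t/k,r/k)^k.$$
Note that $0\le q\le1$. The $k$th term corresponds to covering the distance $r$ in $k$ equal steps.

\begin{thm}\label{thm:tail}
Under Assumption {\rm\ref{as:comp}}, there is $C=C(d,\kappa)$ such that
$$C^{-1}\Pi(t,Cr)\le\Pp_x(X_t^*\ge r)\le C\,\Pi(t,r/C),\qquad x\in E,\ t,r>0.$$
In particular, \eqref{eq:comp} holds for the symmetric pure-jump L\'evy process $Z$ with L\'evy measure $\nu$.
\end{thm}

The second assertion follows from the first, applied to both $X$ and $Z$. For a unit vector $\e$, put
$$\tau_r=\inf\{t:|X_t-X_0|>r\},\qquad T(\e,r)=\inf\{t:\la\e,X_t-X_0\ra\ge r\}.$$
Conditions (i) and (ii) enter only through the next statement.

\begin{prop}\label{prop:exit}
Under Assumption {\rm\ref{as:comp}}, there is $\ep=\ep(d,\kappa)\in(0,1/2]$ with the following properties for every $r>0$.
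\begin{enumerate}
\item[{\rm(1)}] $\Pp_x(\tau_r\le\ep/h(r))\le1/2$ for all $x\in E$.
\item[{\rm(2)}] If $G(\ep r)\le\ep h(r)$, then there is a unit vector $\e$ such that $\Pp_x\big(T(\e,r)\le1/(\ep h(r))\big)\ge\ep$ for all $x\in E$.
\end{enumerate}
\end{prop}

Both properties persist when $\ep$ is decreased. We deduce the theorem first, and then prove the proposition for each class.

\begin{proof}[Proof of Theorem {\rm\ref{thm:tail}}]
{\it Upper bound.} We show that $\Pp_x(X_t^*\ge Cr)\le Ce^{-n}$ for every integer $n\ge1$ with $\Pi(t,r)<e^{-n}$. This gives $\Pp_x(X_t^*\ge Cr)\le C\Pi(t,r)$. For $1\le k\le n$ we have $q(t/k,r/k)<e^{1-n/k}\le1$, and therefore
\begin{equation}\label{eq:kn}
th(r/k)<k,\qquad tG(r/k)<ke^{1-n/k}.
\end{equation}
Let $\rho=r/n$, $S_0=0$ and $S_{i+1}=\inf\{s>S_i:|X_s-X_{S_i}|>\rho\}$. By \eqref{eq:kn} and Proposition \ref{prop:exit}(1), $\Ee_y e^{-n\tau_\rho/t}\le(1+e^{-\ep})/2=:e^{-c_0}$ for all $y$. Thus, with $m=\lceil2n/c_0\rceil$,
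$$\Pp_x(S_m\le t)\le e^{n-c_0m}\le e^{-n}.$$
A jump longer than $r$ occurs by time $t$ with probability at most $\kappa tG(r)\le\kappa e^{1-n}$. Outside these two events,
$$X_t^*\le2m\rho+V\le Cr+V,\qquad V:=\sum_{s\le t}|\Delta X_s|\I_{\{\rho<|\Delta X_s|\le r\}}.$$
Let $\theta=n/(2r)$. Cover $(\rho,r]$ by the intervals $(r/(2^{j+1}\wedge n),r/2^j]$ with $1\le2^j<n$. Then \eqref{eq:kn} gives
$$t\int_{\{\rho<|z|\le r\}}e^{\theta|z|}\,\nu(\d z)\le\sum_{1\le2^j<n}2^{j+1}e^{1-n/2^{j+1}}e^{n/2^{j+1}}\le4en.$$
The exponential supermartingale of the jumps counted in $V$ yields $\Ee_xe^{\theta V}\le e^{4e\kappa n}$. Hence $\Pp_x(V\ge(8e\kappa+2)r)\le e^{-n}$, and the upper bound follows.

{\it Lower bound.} We claim that there is $c_1\in(0,1/e]$ such that, for all $s,\rho>0$, some unit vector $\e$ satisfies
\begin{equation}\label{eq:step}
\Pp_x(T(\e,c_1\rho)\le s)\ge c_1q(s,\rho),\qquad x\in E.
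\end{equation}
Put $\rho'=\rho/(2\sqrt d)$, and choose $\e\in\{\pm\e_i\}$ with $\nu(\{\la\e,z\ra>2\rho'\})\ge G(\rho)/(2d)$. At most one jump in this half-space occurs during $(0,\tau_{\rho'}]$, and it brings $\la\e,X-X_0\ra$ above $\rho'$. By the compensation formula and Proposition \ref{prop:exit}(1),
\begin{equation}\label{eq:jump}
\Pp_x(T(\e,\rho')\le s)\ge\frac{G(\rho)}{2d}\,\Ee_x[s\wedge\tau_{\rho'}]\ge c\,G(\rho)\Big(s\wedge\frac1{h(\rho)}\Big).
\end{equation}
This proves \eqref{eq:step} when $sh(\rho)<1$. Now let $sh(\rho)\ge1$. If $G(\ep^2\rho)>\ep h(\rho)$, we use \eqref{eq:jump} with $\ep^2\rho$ in place of $\rho$; its right side is then at least $c\ep^5$. Otherwise \eqref{eq:h2} gives $\ep h(\ep\rho)\ge h(\rho)\ge1/s$, and Proposition \ref{prop:exit}(2) applies with $r=\ep\rho$. This proves the claim.

Fix $k\ge1$, and let $D=\log(1/c_1)$ and $m=\lceil k/D\rceil\le k$. Apply \eqref{eq:step} $m$ times in succession, with $s=t/k$ and $\rho=r/k$. The strong Markov property gives
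$$\Pp_x(X_t^*\ge c_1r/D)\ge\big(c_1q(t/k,r/k)\big)^m\ge c_1e^{-k}q(t/k,r/k)^k.$$
It remains to take the supremum over $k$.
\end{proof}

\subsubsection{Balanced processes}

\begin{proof}[Proof of Proposition {\rm\ref{prop:exit}} in case {\rm(i)}]
Before the first jump longer than $r$, we have $X-X_0=M^r$. Doob's inequality therefore gives $\Pp_x(\tau_r\le t)\le\kappa tG(r)+\kappa tK(r)$, which implies (1).

Under the hypothesis of (2), $K(r)\ge h(r)/2$. Choose $\e=\e_i$ with $\int_{\{|z|\le r\}}\la\e,z\ra^2\,\nu(\d z)\ge r^2h(r)/(2d)$. Let $S$ be the exit time of $Y=\la\e,M^r\ra$ from $(-r,r)$. Since $|Y|\le2r$ up to time $S$, optional stopping gives $\Ee_xS\le8d/h(r)$ and $\Pp_x(Y_S\ge r)\ge1/3$. The probability of a jump longer than $r$ by time $S$ is at most $\kappa G(r)\Ee_xS\le8d\kappa\ep$. Also $\Pp_x(S>1/(\ep h(r)))\le8d\ep$. Thus (2) holds for small $\ep$.
\end{proof}

\subsubsection{Symmetric processes}

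In this part $G$, $K$ and $h$ are the functions associated with $\mu$. It suffices to prove Proposition \ref{prop:exit} for them, since the statement for $\nu$ then holds with $\ep/\kappa$. Replacing $\kappa$ by $\kappa^2$, we have
$$N(x,\cdot)\ge\mu,\qquad h_{N(x,\cdot)}\le\kappa h.$$
We begin with three functional inequalities of a familiar type. They are used again in Section \ref{sec:3}.

\begin{lem}\label{lem:ineq}
Let $X$ be symmetric, and let $N(x,\cdot)\ge\mu$ for all $x$, with $\mu\ne0$ isotropic unimodal. The following hold with $C=C(d)$.
\begin{enumerate}
\item[{\rm(1)}] For $w\in\F\cap L^1$ and $\rho>0$, $\|w\|_2^2\le C\E(w)/h(\rho)+C\rho^{-d}\|w\|_1^2$. In particular, $h(s)\|w\|_2^2\le C\E(w)$ if $|\{w\ne0\}|\le|B(0,s)|$.
\item[{\rm(2)}] For $0<r\le R$, $B=B(x_0,R)$, $B'=B(x_0,R+r)$ and Borel $f$,
$$r^2K(r)\iint_{B\times B}(f(x)-f(y))^2\,\d x\,\d y\le CR^{d+2}\iint_{\{x,\,x+z\in B'\}}(f(x+z)-f(x))^2\,\mu(\d z)\,\d x.$$
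\item[{\rm(3)}] Let $u\in\F$ be bounded and non-negative, $U=u+\delta$ with $\delta>0$, and $0\le\eta\in C_c^\infty(\R^d)$. Then
$$-\E(u,\eta^2/U)\ge\tfrac12W^2-W\sqrt{2\E(\eta)}-\E(\eta),$$
where $W=W(\eta,U)\ge0$ is given by
$$W^2=\iint(\eta(x)\wedge\eta(x+z))^2\Big(\log\frac{U(x+z)}{U(x)}\Big)^2N(x,\d z)\,\d x.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) The measure $\mu$ is a mixture of the measures $\I_{B(0,a)}(z)\,\d z$, $a>0$. By scaling, each of these satisfies $\int(1-\cos\la\xi,z\ra)\,\mu(\d z)\ge c\,h_\mu(1/|\xi|)$ with $c=c(d)$. Hence so does $\mu$ (cf.\ \cite{BGR}). Split the Plancherel integral for $\|w\|_2^2$ at $|\xi|=1/\rho$ to get the first inequality. For the second, use $\|w\|_1^2\le Cs^d\|w\|_2^2$ and take $\rho$ to be a large multiple of $s$.

(2) By restricting $\mu$ to $B(0,r)$ and using linearity, we may take $\mu=\I_{B(0,a)}\,\d z$ with $a\le r$. Then $r^2K(r)=ca^{d+2}$. Let $I$ be the integral on the right, and let $n=\lceil4R/a\rceil$. For $|y|<2R$, convexity of $B$ gives
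$$\int_{\{x,\,x+y\in B\}}(f(x+y)-f(x))^2\,\d x\le n^2\int_{\{x,\,x+y/n\in B\}}(f(x+y/n)-f(x))^2\,\d x.$$
Compare both values in the last integrand with $f(x+z)$ and average over $|z|<a/2$. This bounds the right side by $Cn^2a^{-d}I$. Now integrate in $y$.

(3) We have $\eta^2/U\in\F$ and $W<\infty$. For $y=x+z$, put $\omega=\sqrt{U(x)/U(y)}$. Expanding the square shows that
$$\E(\eta)-\E(u,\eta^2/U)=\frac12\iint(\eta(y)\omega-\eta(x)/\omega)^2\,N(x,\d z)\,\d x=:D.$$
If $\omega\ge1$, then $\eta(y)\omega-\eta(x)/\omega\ge2\eta(y)\log\omega-|\eta(y)-\eta(x)|$. If $\omega<1$, exchange $x$ and $y$. Thus $W\le\sqrt{2D}+\sqrt{2\E(\eta)}$, which implies the assertion.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:key}
There is $C_*=C_*(d,\kappa)\ge1$ with the following property. Let $0<s\le r$, and let $\chi\in C_c^\infty(\R^d)$ satisfy $0\le\chi\le1$ and $|\nabla\chi|\le1/r$. Suppose that $v\in\F$, $k_0\ge0$ and $b\in\R$ satisfy
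\begin{enumerate}
\item[{\rm(a)}] $|\{v>k_0\}|\le|B(0,s)|$;
\item[{\rm(b)}] $\E(v,w)\le\E(\chi,w)+b\|w\|_1$ for $w=(v-k)^+$ and all $k\ge k_0$;
\item[{\rm(c)}] $b+2\kappa G(s)\le sh(s)/r$.
\end{enumerate}
Then $v\le k_0+C_*s/r$ a.e.
\end{lem}

\begin{proof}
Let $M\ge2\kappa+2$ be chosen below, and set
$$s_n=2^{-n}s,\quad k_{n+1}=k_n+2Ms_n/r,\quad A_n=\{v>k_n\},\quad\Sigma_n=\sum_{m=0}^ns_mG(s_m).$$
Note that $\int_{s_n}^sG\le\Sigma_n$. We prove by induction that $|A_n|\le|B(0,s_n)|$; this gives the lemma with $C_*=4M$. Assume the bound for all indices up to $n$. Put $k=k_n+Ms_n/r$ and $w=(v-k)^+$.

Since $w$ and $(k-v)^+$ have product zero,
$$\E(v,w)=\E(w)+\iint w(x)\,(k-v(x+z))^+\,N(x,\d z)\,\d x.$$
By the choice of the levels, $(k-v)^+\ge\sum_{m\le n}(Ms_m/r)\I_{A_m^c}$. Among the sets of volume at most $|B(0,s_m)|$, the complement of $B(0,s_m)$ has the least $\mu$-measure, because $\mu$ is isotropic unimodal. So $N(x,A_m^c-x)\ge G(s_m)$ for $m\le n$, and
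\begin{equation}\label{eq:good}
\E(v,w)\ge\E(w)+Mr^{-1}\Sigma_n\|w\|_1.
\end{equation}

We split $\E(\chi,w)$ according to the length of the jump. Only pairs with a point in $A_n$ contribute. By the Cauchy--Schwarz inequality, the part with $|z|\le s_n$ is at most
$$r^{-1}s_n\big(\kappa|A_n|h(s_n)\E(w)\big)^{1/2}.$$
By symmetry, the other part is at most $r^{-1}\|w\|_1\sup_x\int_{\{|z|>s_n\}}(|z|\wedge r)\,N(x,\d z)$. By \eqref{eq:h1},
$$\int_{\{|z|>s_n\}}(|z|\wedge r)\,N(x,\d z)\le\kappa\Big(s_nh(s_n)+\int_{s_n}^rh\Big)\le2\kappa\big(s_nh(s_n)+\Sigma_n+rG(s)\big).$$
By (c) and \eqref{eq:h1} again, $rb+2\kappa rG(s)\le sh(s)\le s_nh(s_n)+2\Sigma_n$. Hence (b) yields
$$\E(v,w)\le\frac{s_n}r\big(\kappa|A_n|h(s_n)\E(w)\big)^{1/2}+\frac{2\kappa+2}r\big(s_nh(s_n)+\Sigma_n\big)\|w\|_1.$$
The term containing $\Sigma_n$ is absorbed by \eqref{eq:good}. Lemma \ref{lem:ineq}(1) gives $\|w\|_1^2\le|A_n|\|w\|_2^2\le C|A_n|\E(w)/h(s_n)$. Therefore
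$$\E(w)\le C|A_n|h(s_n)(s_n/r)^2,\qquad\|w\|_2^2\le C|A_n|(s_n/r)^2,$$
with $C$ independent of $M$. As $w\ge Ms_n/r$ on $A_{n+1}$, we get $|A_{n+1}|\le CM^{-2}|A_n|$. Choose $M$ so that $CM^{-2}\le2^{-d}$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:exit}} in case {\rm(ii)}]
Fix $x_0$ and $r$. Put $\gamma=1/(8C_*)$, $s=\gamma r$ and $D=B(x_0,3r)$. Take $\chi\in C_c^\infty(D)$ as in Lemma \ref{lem:key}, with $\chi=1$ on $B(x_0,r)$. Then $\E(\chi)\le Cr^dh(r)$.

(1) Let $\tau_D$ be the exit time from $D$, $\beta>0$, and $u(x)=1-\Ee_xe^{-\beta\tau_D}$. This quasi-continuous function lies in the domain $\F_D$ of the part of $\E$ on $D$, and $\E(u,w)=\beta\int(1-u)w\,\d x$ for $w\in\F_D$. Put $v=\chi-u\le1-u$. For $k\ge0$ and $w=(v-k)^+\in\F_D$,
$$\E(v,w)\le\E(\chi,w)-\beta\int vw\,\d x.$$
So (b) holds with $k_0=1/8$ and $b=-\beta/8$. Taking $k=0$ gives
$$\beta\|v^+\|_2^2\le\E(\chi,v^+)-\E(v^+)\le\E(\chi)\le Cr^dh(r).$$
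Also $G(s)\le\gamma^{-2}h(r)$. Thus (a) and (c) hold when $\beta$ is a large constant multiple of $h(r)$. Lemma \ref{lem:key} gives $v\le1/4$, that is, $\Ee_xe^{-\beta\tau_D}\le1/4$ for q.e.\ $x\in B(x_0,r)$. For these $x$,
\begin{equation}\label{eq:E}
\Pp_x(\tau_{4r}\le c/h(r))\le1/2.
\end{equation}

(2) Suppose that $G(s)\le h(r)/(2\kappa)$. Then $K(r)\ge h(r)/2$, and $\gamma^2h(s)\ge h(r)/2$ by \eqref{eq:h2}. Let $\sigma_H$ be the hitting time of $H=B(x_0+4r\e_1,r)$. Now put $\beta=h(r)$ and $u(x)=\Ee_xe^{-\beta\sigma_H}$. This equilibrium potential is quasi-continuous, equals $1$ on $H$, and satisfies
\begin{equation}\label{eq:super}
-\E(u,w)\le\beta\int uw\,\d x,\qquad0\le w\in\F.
\end{equation}
Choose $\eta\in C_c^\infty(B(x_0,9r))$ with $0\le\eta\le1$, $|\nabla\eta|\le1/r$ and $\eta=1$ on $B(x_0,7r)$. For $0<\delta<1/2$, \eqref{eq:super} and Lemma \ref{lem:ineq}(3) give $W(\eta,u+\delta)^2\le Cr^dh(r)$. Apply Lemma \ref{lem:ineq}(2) to $\log(u+\delta)$ with $R=6r$, and restrict one variable to $H$. We obtain
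$$|\{u<\delta\}\cap D|\le Cr^d(\log(2\delta))^{-2}.$$
Fix $\delta=\delta(d,\kappa)$ so that the right side is at most $|B(0,s)|$.

Put $v=\chi-u/\delta$, $k_0=0$ and $b=\beta$. Since $\{v>0\}\subset\{u<\delta\}\cap D$, condition (a) holds, and (b) follows from \eqref{eq:super}. Condition (c) holds because $b+2\kappa G(s)\le2h(r)\le\gamma h(s)$. Hence $v\le1/8$, so $u\ge\delta/2$ q.e.\ on $B(x_0,r)$. For q.e.\ $x$ in this ball we conclude that
\begin{equation}\label{eq:D}
\Pp_x\big(T(\e_1,2r)\le\log(4/\delta)/h(r)\big)\ge\delta/4.
\end{equation}

Finally, remove the exceptional sets for all rational $x_0$ and $r$. For an arbitrary $r>0$, use \eqref{eq:E} with a rational radius in $[r/8,r/4]$ and \eqref{eq:D} with a rational radius in $[r/2,r]$. Both assertions follow for small $\ep$.
\end{proof}

\subsection{Application: transfer of limsup laws}\label{sub:app}

For a positive non-decreasing function $\varphi$ on $(0,\infty)$, let
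$$A_\infty(\varphi)=\inf\Big\{A>0:\sum_{n\ge1}\Pi(2^n,A\varphi(2^n))<\infty\Big\}\in[0,\infty].$$
Define $A_0(\varphi)$ in the same way, with $2^{-n}$ in place of $2^n$.

\begin{thm}\label{thm:limsup}
Under Assumption {\rm\ref{as:comp}}, there is $C=C(d,\kappa)$ such that, for every such $\varphi$, every $x\in E$ and $a\in\{0,\infty\}$,
$$C^{-1}A_a(\varphi)\le\limsup_{t\to a}\frac{X_t^*}{\varphi(t)}\le CA_a(\varphi),\qquad\Pp_x\text{-a.s.}$$
In particular, this upper limit is zero, positive and finite, or infinite, exactly when the one for $Z$ is.
\end{thm}

\begin{proof}
By the Markov property, $\Pp_x(X_{2t}^*\ge2r)\le2\sup_y\Pp_y(X_t^*\ge r)$. So Theorem \ref{thm:tail} gives $\Pi(2t,Cr)\le C\Pi(t,r)$. Let $t_n=2^{n}$ or $t_n=2^{-n}$ according to $a$.

If the series converges at $A$, then $\sum_n\Pp_x(X^*_{2t_n}\ge CA\varphi(t_n))<\infty$. By the Borel--Cantelli lemma and monotonicity, the upper limit is at most $CA$.

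If it diverges at $A$, then $p_n=\inf_y\Pp_y(X^*_{t_n/2}\ge A\varphi(t_n)/C)$ is not summable. Let $B_n$ be the event that $\sup_{t_n/2\le t\le t_n}|X_t-X_{t_n/2}|\ge A\varphi(t_n)/C$. These time intervals do not overlap. Hence $\Pp_x(\bigcap_{m\le n\le m'}B_n^c)\le\prod_{m\le n\le m'}(1-p_n)$, and infinitely many $B_n$ occur a.s. On $B_n$ we have $X_{t_n}^*\ge A\varphi(t_n)/(2C)$.
\end{proof}

The LIL for $Z$ and its converse, recalled in the introduction, now give the following.

\begin{cor}
Under Assumption {\rm\ref{as:comp}}, $\limsup_{t\to\infty}|X_t|/\sqrt{t\log\log t}$ is a.s.\ positive and finite if $\int|z|^2\,\nu(\d z)<\infty$, and is a.s.\ infinite otherwise.
\end{cor}

\subsection{Examples}

\begin{exam}
Let $N(x,\d z)=a(x,z)j(|z|)\,\d z$, where $j(|z|)\,\d z$ is an isotropic unimodal L\'evy measure and $a$ is Borel with $1\le a\le\kappa$. The results apply to the symmetric process if $a(x,z)=a(x+z,-z)$, and to any strong Markov solution of the martingale problem if $a(x,z)=a(x,-z)$. The function $j$ may be truncated, may decay exponentially, or may give a slowly varying tail $G$ at zero or at infinity.

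For a concrete case with infinite second moment, let $j(r)=r^{-d-2}/\log r$ for large $r$. Then $G(r)\asymp r^{-2}/\log r$ and $h(r)\asymp r^{-2}\log\log r$. Put $L=\log\log t$ and $r=A\sqrt t\,L$, with $t$ large. If $A$ is small, the term $k=\lfloor L\rfloor$ gives $\Pi(t,r)\ge1/\log t$. If $A$ is large, then $q(t/k,r/k)\le Ck/(L^2\log t)$ for $k\le2L$, so $\Pi(t,r)\le C/(L^2\log t)$. Therefore $\limsup_{t\to\infty}|X_t|/(\sqrt t\log\log t)$ is positive and finite.
\end{exam}

\begin{exam}\label{ex:lattice}
For symmetric processes, \eqref{eq:comp} cannot hold with $C=C(d,\kappa)$ for all even $\nu$. Let $d=1$, let $a_1,\dots,a_m\in[1,2]$ be rationally independent, and put $\nu=m^{-1}\sum_i(\delta_{a_i}+\delta_{-a_i})$. Take an interval $I$ so short that the sets $I_n=I+\sum_in_ia_i$, $n\in\{-1,0,1\}^m$, are disjoint. Give the pair $\{x,x+a_i\}$ the jump rate $2/m$ in both directions if $x\in I_n$ with $n_i=0$, and the rate $1/m$ otherwise. Then $\kappa=2$.

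Start in $I$ and fix $t$. As $m\to\infty$, the probability that some index $i$ is used twice by time $t$ tends to zero. Until this happens, positive jumps occur at rate $2-o(1)$ and negative ones at rate $1-o(1)$, with the same law of lengths. Thus $\Pp_x(X_t^*\ge t/2)\ge1/2$ for $x\in I$ if first $t$ and then $m$ are large. On the other hand, $\Pp(Z_t^*\ge ct)\le8/(c^2t)$.
\end{exam}

\section{The LIL for kernels with bounded second moment}\label{sec:3}
\subsection{The optimal tail condition}

We now drop the upper bound $N(x,\cdot)\le\kappa\nu$.

\begin{assum}\label{as:two}
We have $\sup_x\int|z|^2\,N(x,\d z)<\infty$, there is a measure $\nu_1$ with $N(x,\cdot)\ge\nu_1$ for all $x$, and one of the following holds:
\begin{enumerate}
\item[{\rm(M)}] $X-X_0$ is a purely discontinuous martingale under every $\Pp_x$;
\item[{\rm(S)}] $X$ is symmetric, $\nu_1$ is even, and $\nu_1(\d z)\ge c\I_{\{|z|<r_0\}}\,\d z$ for some $c,r_0>0$.
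\end{enumerate}
\end{assum}

Sufficient conditions for (M) are given in \cite{SW}. In case (S) no further condition is placed on the small jumps. For a unit vector $\e$, define
$$\underline\sigma(\e)^2=\int\la\e,z\ra^2\,\nu_1(\d z),\qquad\overline\sigma(\e)^2=\sup_x\int\la\e,z\ra^2\,N(x,\d z).$$

\begin{thm}\label{thm:lil}
Let Assumption {\rm\ref{as:two}} and \eqref{eq:T} hold. Then, for every $x\in E$ and every unit vector $\e$, $\Pp_x$-a.s.,
\begin{equation}\label{eq:lil}
\underline\sigma(\e)\le\limsup_{t\to\infty}\frac{\la\e,X_t\ra}{\sqrt{2t\log\log t}}\le\overline\sigma(\e)
\end{equation}
and
$$\max_\e\underline\sigma(\e)\le\limsup_{t\to\infty}\frac{|X_t|}{\sqrt{2t\log\log t}}\le\max_\e\overline\sigma(\e).$$
\end{thm}

The constants are sharp, since they coincide when $N(x,\cdot)=\nu_1$. Assumption \ref{as:two} forces $r^2\Phi(r)$ to be bounded, so the next theorem shows that \eqref{eq:T} is optimal.

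\begin{thm}\label{thm:opt}
Let $\Phi_0$ be a positive non-increasing function on $[1,\infty)$ such that $r^2\Phi_0(r)$ is bounded and $\int^\infty r\Phi_0(r)/\log\log r\,\d r=\infty$. In each of the cases {\rm(M)} and {\rm(S)} there is a process satisfying Assumption {\rm\ref{as:two}} with $\nu_1=\I_{\{|z|<1\}}\,\d z$, such that $\Phi\le\Phi_0$ on $[1,\infty)$ and
$$\limsup_{t\to\infty}\frac{|X_t|}{\sqrt{t\log\log t}}=\infty,\qquad\Pp_x\text{-a.s.},\ x\in E.$$
\end{thm}

For example, the bound $\Phi(r)\le Cr^{-2}(\log r)^{-1}(\log\log r)^{-\gamma}$ for large $r$ guarantees the LIL if and only if $\gamma>0$.

In the proofs, $L(t)=\log\log(t\vee e^e)$ and $\phi(t)=\sqrt{tL(t)}$. In case (M) we write $\Pp=\Pp_x$. In case (S) we write $\Pp=\int g(x)\Pp_x\,\d x$, where $g$ is any bounded probability density with compact support; constants may depend on $g$. It suffices to argue under $\Pp$. Indeed, in case (S) the probability $f(x)$ that one of our assertions fails satisfies $P_tf=f$. So $f$ is excessive, and if it vanishes a.e.\ then it vanishes q.e. Once \eqref{eq:lil} is known for a countable dense set of $\e$, the assertion on $|X_t|$ follows by using finite nets in the unit sphere. Then \eqref{eq:lil} extends to all $\e$ by continuity.

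We shall twice use the following fact: for constants $c_n\ge0$ and random variables $\xi_n\in[0,1]$,
\begin{equation}\label{eq:sum}
\sum_nc_n=\infty\ \text{ and }\ \Ee\xi_n\to1\quad\Longrightarrow\quad\sum_nc_n\xi_n=\infty\ \text{ a.s.}
\end{equation}
This holds because $\sum_{n\le m}c_n\xi_n/\sum_{n\le m}c_n\to1$ in $L^1$.

\subsection{Upper bound}

For $a,\tau,R>0$, define
\begin{align*}
p(a,\tau,R)&=\sup_x\Pp_x\Big(\sup_{s\le\tau}|M_s^a|\ge R\Big),\qquad
Q(\e,a,\tau,R)=\inf_{\theta\ge0}e^{-\theta R+\tau\Psi(\theta)},\\
\Psi(\theta)&=\sup_x\int_{\{|z|\le a\}}\big(e^{\theta|\la\e,z\ra|}-1-\theta|\la\e,z\ra|\big)\,N(x,\d z).
\end{align*}
The processes $\exp(\pm\theta\la\e,M_s^a\ra-s\Psi(\theta))$ are supermartingales. Hence
\begin{equation}\label{eq:doob}
\Pp_x\Big(\sup_{s\le\tau}\la\e,M^a_s\ra\ge R\Big)\le Q(\e,a,\tau,R),\quad\ p(a,\tau,R)\le2\sum_{i=1}^dQ(\e_i,a,\tau,R/\sqrt d).
\end{equation}
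Since the jumps of $M^a$ are bounded by $a$, the strong Markov property gives
\begin{equation}\label{eq:geom}
p(a,\tau,2jR)\le p(a,\tau,R)^j,\qquad a\le R,\ j=1,2,\dots.
\end{equation}

\begin{lem}\label{lem:FN}
Let Assumption {\rm\ref{as:two}} and \eqref{eq:T} hold, and let $t_n=b^n$ with $b>1$.
\begin{enumerate}
\item[{\rm(1)}] For each $\delta>0$, a.s.\ for all large $n$, there is no jump longer than $\delta\phi(t_n)$ in $[0,t_{n+1}]$.
\item[{\rm(2)}] Let $\gamma,\vartheta\in(0,1]$ and $\rho>0$ satisfy $\gamma\rho^2>2\vartheta\overline\sigma(\e)^2$. Then, for all small $\delta>0$,
$$\sum_nL(t_n)^d\,Q\big(\e,\delta\phi(t_n),\vartheta t_n,\rho\phi(t_n)\big)^\gamma<\infty.$$
\end{enumerate}
\end{lem}

\begin{proof}
The substitution $r=\delta\phi(t)$ turns \eqref{eq:T} into $\int^\infty\Phi(\delta\phi(t))\,\d t<\infty$. So $\sum_nt_{n+1}\Phi(\delta\phi(t_n))<\infty$, which gives (1).

For (2), put
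$$\beta(t)=\frac t{\phi(t)^3}\Big(1+\int_0^{\phi(t)}3r^2\Phi(r)\,\d r\Big).$$
The integral bounds $\int_{\{|z|\le\phi(t)\}}|z|^3\,N(x,\d z)$. As $r^2\Phi(r)$ is bounded, $\beta(t)\le C/L(t)$ for $t\ge1$. For $r\ge1$, the sum of $t_n\phi(t_n)^{-3}$ over those $n$ with $\phi(t_n)\ge r$ is at most $C/(rL(r))$. Hence \eqref{eq:T} gives $\sum_n\beta(t_n)<\infty$.

Choose $\sigma>\overline\sigma(\e)$ with $\gamma\rho^2>2\vartheta\sigma^2$. Let $\delta\le1$, let $t$ be so large that $\beta(t)<1$, and write $\theta=y/\phi(t)$. By Taylor's formula, the exponent in $Q=Q(\e,\delta\phi(t),\vartheta t,\rho\phi(t))$ is at most
$$-\rho y+\frac{\vartheta\sigma^2y^2}{2L(t)}+\beta(t)y^3e^{\delta y}.$$
Take $y=\min\{\rho L(t)/(\vartheta\sigma^2),(2\delta)^{-1}\log(1/\beta(t))\}$. The second term is then at most $\rho y/2$, and the third is bounded in terms of $\delta$. Thus
$$Q\le C\big((\log t)^{-\rho^2/(2\vartheta\sigma^2)}+\beta(t)^{\rho/(4\delta)}\big).$$
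Since $L^d\beta^{d+1}\le C\beta$, the series converges as soon as $\gamma\rho/(4\delta)\ge d+1$.
\end{proof}

The next lemma passes from martingale estimates to symmetric processes. It does not use \eqref{eq:T}.

\begin{lem}\label{lem:rev}
Let Assumption {\rm\ref{as:two}} hold with {\rm(S)}. Let $T\ge1$ and $a,\tau,R,R'>0$, and let $\Omega$ be the event that there is no jump longer than $a$ in $(T,T+\tau]$.
\begin{enumerate}
\item[{\rm(1)}] If $a\le R\le R'$, then
$$\Pp\Big(\Omega,\ |X_T|\le R',\ \sup_{s\le\tau}|X_{T+s}-X_T|\ge3R\Big)\le C(R'/\sqrt T)^{d/2}p(a,\tau,R)^{1/2}.$$
\item[{\rm(2)}] We have
$$\Pp\big(\Omega,\ |X_{T+\tau}|\le R',\ \la\e,X_{T+\tau}-X_T\ra\ge R\big)\le C(R'/\sqrt T)^{d/2}Q(\e,a,\tau,R).$$
\item[{\rm(3)}] The family $(X_t/\sqrt t)_{t\ge1}$ is tight, and $\Pp(X_t\in A)\le Ct^{-d/4}|A|^{1/2}$ for Borel sets $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y(t)=\|P_tg\|_2^2\le y(0)$. Apply Lemma \ref{lem:ineq}(1) with $\mu=c\I_{\{|z|<r_0\}}\,\d z$ and with $\rho$ a large multiple of $y^{-1/d}$. This gives $y'=-2\E(P_tg)\le-cy^{1+2/d}$. Hence
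\begin{equation}\label{eq:nash}
\|P_tg\|_2\le Ct^{-d/4},
\end{equation}
which proves the second part of (3).

Let ${\bf P}=\int\Pp_x\,\d x$. On $[0,s]$ this measure is invariant under the time reversal $r_s$. For $u\in\F$, let $M^{[u]}$ be the martingale part in Fukushima's decomposition. The Lyons--Zheng formula states that
$$u(X_s)-u(X_0)=\tfrac12\big(M_s^{[u]}-M_s^{[u]}\circ r_s\big),\qquad{\bf P}\text{-a.e.}$$
It is immediate on the domain of the generator, and extends to $\F$ because $\int(M_s^{[u]})^2\,\d{\bf P}=2s\E(u)$. As $\E$ is of pure-jump type, $M_s^{[u]}$ is the $L^2({\bf P})$-limit, as $\ep\to0$, of the compensated sums of the jumps of $u(X)$ with $|\Delta X|>\ep$. Reversal changes the sign of such a sum and preserves its compensator. Let $u\in C_c^\infty(\R^d)$ agree with a coordinate function on a large ball. We find that $X_s-X_0$ is the limit of $\sum_{t\le s}\Delta X_t\I_{\{|\Delta X_t|>\ep\}}$, in measure on each set of uniformly bounded paths. Put $\hat M^a=M^a\circ r_\tau$. The same cancellation of compensators, applied to the jumps with length in $(\ep,a]$, now gives
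\begin{equation}\label{eq:LZ}
X_s-X_0=\tfrac12\big(M_s^a-\hat M_\tau^a+\hat M^a_{\tau-s}\big)
\end{equation}
for each $s\le\tau$, ${\bf P}$-a.e.\ on the event $\Omega_0$ that no jump in $(0,\tau]$ is longer than $a$.

(1) Let $V$ and $\hat V$ be the suprema of $|M^a|$ and $|\hat M^a|$ on $[0,\tau]$. By \eqref{eq:LZ}, $X_\tau^*\le V/2+\hat V$ on $\Omega_0$. Consider $\Gamma=\Omega_0\cap\{|X_0|\le R',\,X_\tau^*\ge3R\}$. On $\Gamma$, either $V\ge R$, or there is $j\ge1$ with $2jR\le\hat V<2(j+1)R$ and $|X_\tau|\le6jR'$. By reversal and \eqref{eq:geom}, with $p=p(a,\tau,R)$,
$${\bf P}(\Gamma)\le|B(0,R')|\,p+\sum_{j\ge1}|B(0,6jR')|\,p^j.$$
So ${\bf P}(\Gamma)\le C(R')^dp$ if $p\le1/2$, and this bound is trivial if $p>1/2$. The probability in (1) is $\int P_Tg(x)\Pp_x(\Gamma)\,\d x\le\|P_Tg\|_2{\bf P}(\Gamma)^{1/2}$. Now use \eqref{eq:nash}.

(2) By \eqref{eq:LZ} with $s=\tau$, the probability is at most
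$$e^{-\theta R}\int\Big(P_Tg(X_0)\,e^{\theta\la\e,M_\tau^a\ra/2}\Big)\Big(\I_{\{|X_\tau|\le R'\}}e^{-\theta\la\e,\hat M_\tau^a\ra/2}\Big)\,\d{\bf P}.$$
Apply the Cauchy--Schwarz inequality and reverse time in the second factor. This gives the bound $\|P_Tg\|_2|B(0,R')|^{1/2}e^{-\theta R+\tau\Psi(\theta)}$.

(3) Fix $n\ge1$ and $A\ge1$. For $0\le k\le n$, put $\lambda_k=A2^{(n-k)/4}$ and $R_k=\lambda_k2^{k/2}$, so that $23R_k\le20R_{k+1}$. Use (1) with $T=\tau=2^k$, $R=R_k$, $R'=20R_k$ and $a=R_k/(2d)$. By Doob's inequality and \eqref{eq:geom}, $p(a,\tau,R)\le C\lambda_k^{-2d}$. Also $\Pp(\Omega^c)\le C\lambda_k^{-2}$. Summing over $k<n$, we get
$$\Pp\Big(\sup_{1\le t\le2^n}|X_t|>20A2^{n/2}\Big)\le\Pp(|X_1|>20A)+C\sum_{k<n}\lambda_k^{-1/2}.$$
The last sum is at most $CA^{-1/2}$, which proves tightness.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:lil}]
Fix $\rho>\sqrt2\,\overline\sigma(\e)$. For $\vartheta\in(0,1]$, let $t_n=(1+\vartheta)^n$.

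{\it Case} (M). Let $a=\delta\phi(t_n)$ with $\delta$ small. By Lemma \ref{lem:FN}(1), a.s.\ for large $n$ and all $t\le t_n$,
$$|X_t-X_0-M_t^a|\le t_n\sup_x\int_{\{|z|>a\}}|z|\,N(x,\d z)\le Ct_n/a=o(\phi(t_n)).$$
By \eqref{eq:doob} and Lemma \ref{lem:FN}(2), $\sup_{t\le t_n}\la\e,M_t^a\ra<\rho\phi(t_n)$ for large $n$. So $\limsup\la\e,X_t\ra/\phi(t)\le\rho\sqrt{1+\vartheta}$, which suffices.

{\it Case} (S). Fix $c_1>2\sqrt d\max_i\overline\sigma(\e_i)$, and let $A\ge c_1$. Apply Lemma \ref{lem:rev}(1) with
$$T=t_n,\quad\tau=\vartheta t_n,\quad a=\delta\phi(t_n),\quad R=c_1\sqrt\vartheta\,\phi(t_n),\quad R'=A\phi(t_n).$$
For small $\delta$ the bounds are summable, by \eqref{eq:doob} and Lemma \ref{lem:FN}(2) with $\gamma=1/2$. In view of Lemma \ref{lem:FN}(1), a.s.\ for all large $n$,
\begin{equation}\label{eq:osc}
|X_{t_n}|\le A\phi(t_n)\quad\Longrightarrow\quad\sup_{t_n\le t\le t_{n+1}}|X_t-X_{t_n}|\le3c_1\sqrt\vartheta\,\phi(t_n).
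\end{equation}
First take $\vartheta=1$ and $A=9c_1$. By tightness, the premise holds for infinitely many $n$ a.s. Since $12\le9\sqrt2$, it passes from $n$ to $n+1$ for large $n$. Therefore $|X_t|\le12c_1\phi(t)$ for all large $t$. In particular, for every $\vartheta$, the conclusion of \eqref{eq:osc} holds for all large $n$.

Next fix $\ep\in(0,1)$. Apply Lemma \ref{lem:rev}(2) to the interval $(\ep t_n,t_n]$, with $a=\delta\phi(t_n)$, $R=\rho\phi(t_n)$ and $R'=12c_1\phi(t_n)$. Since $Q$ increases with $\tau$, Lemma \ref{lem:FN} shows that a.s.\ $\la\e,X_{t_n}-X_{\ep t_n}\ra<\rho\phi(t_n)$ for large $n$. Altogether,
$$\limsup_{t\to\infty}\la\e,X_t\ra/\phi(t)\le\rho+12c_1\sqrt\ep+3c_1\sqrt\vartheta.$$
Let $\ep,\vartheta\to0$ and $\rho\to\sqrt2\,\overline\sigma(\e)$.
\end{proof}

\subsection{Lower bound}

This part of the proof does not use \eqref{eq:T}.

\begin{proof}[Proof of the lower bound in \eqref{eq:lil}]
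If $\underline\sigma(\e)=0$, the claim follows from tightness of $X_t/\sqrt t$. Otherwise, let $\nu'$ be the restriction of $\nu_1$ to $\{1/m\le|z|\le m\}$, with $m$ so large that $\sigma^2:=\int\la\e,z\ra^2\,\nu'(\d z)>0$. Fix $\gamma\in(0,1)$ and $b>2$. For large $n$, set
\begin{gather*}
T=b^n,\quad L=L(T),\quad T'=(1-2/b)T,\quad\ell=\sqrt T\,L^{1/(2d+4)},\\
\theta=\sigma^{-1}\sqrt{2\gamma L/T'},\qquad v=\theta\int\la\e,z\ra z\,\nu'(\d z),\qquad H=B(T'v,2\ell).
\end{gather*}
Constants below do not depend on $n$. We shall find non-random times $s_n\in[T/b,2T/b]$ such that
\begin{equation}\label{eq:claim}
\Pp\Big(\Pp_{X_{s_n}}(X_{T-s_n}\in H)\ge e^{-L}\Big)\to1.
\end{equation}
This suffices. Indeed, $e^{-L}=1/(n\log b)$ and $s_{n+1}\ge T$. So \eqref{eq:sum} and L\'evy's conditional Borel--Cantelli lemma show that $X_T\in H$ for infinitely many $n$, a.s. Since $\la\e,T'v\ra=\sigma\sqrt{2\gamma T'L}$ and $\ell=o(\sqrt{TL})$, the upper limit in \eqref{eq:lil} is at least $\sigma\sqrt{\gamma(1-2/b)}$. Then let $\gamma\to1$ and $b,m\to\infty$.

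{\it Case} (M). Take $s_n=2T/b$. By Chebyshev's inequality, $\Pp(|X_{s_n}|\le\ell)\to1$. Fix $x$ with $|x|\le\ell$. Let $f(y,z)\in[0,1]$ be a Borel density of $\nu'$ with respect to $N(y,\cdot)$, and put $\zeta=\theta\la\e,z\ra f$, so that $|\zeta|\le m\theta\to0$. By Girsanov's theorem \cite[Theorem III.3.24]{JS}, there is a law $\widetilde\Pp$ on $[0,T']$ under which the jumping kernel is $(1+\zeta)N$ and $X_t-x-tv$ is a martingale with second moment at most $Ct$. Thus $\widetilde\Pp(X_{T'}\in H)\to1$, uniformly in $x$. The entropy of $\widetilde\Pp$ relative to $\Pp_x$ is
$${\rm Ent}=\widetilde\Ee\int_0^{T'}\!\!\int\big((1+\zeta)\log(1+\zeta)-\zeta\big)\,N(X_t,\d z)\,\d t\le(1+o(1))\frac{T'\theta^2\sigma^2}2=(\gamma+o(1))L.$$
The entropy inequality $\log\Pp_x(A)\ge-({\rm Ent}+\log2)/\widetilde\Pp(A)$ now gives \eqref{eq:claim}.

{\it Case} (S). Fix a non-negative $\chi\in C_c^\infty(B(0,2))$ with $\|\chi\|_2=1$, constant on a neighbourhood of the closed unit ball, and with $\int_{B(0,1)}\chi^2\,\d x\ge\sqrt\gamma$. For $0\le t\le T$, put
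\begin{gather*}
\eta_t(x)=\ell^{-d/2}\chi\big((x-(t-2T/b)^+v)/\ell\big),\qquad U_t=e^{-L}+(1-e^{-L})P_{T-t}\I_H,\\
f_t=-\log U_t\in[0,L],\qquad F(t)=\int f_t\eta_t^2\,\d x,\qquad W_t=W(\eta_t,U_t).
\end{gather*}
The function $F$ is non-negative, continuous on $[0,T]$ and locally Lipschitz on $[0,T)$. Since $\eta_T$ is supported in $H$, $F(T)=0$. The second moment bound gives $\E(\eta_t)\le C\ell^{-2}$. By the heat equation and Lemma \ref{lem:ineq}(3),
$$F'(t)\ge\tfrac12W_t^2-C\ell^{-1}W_t-C\ell^{-2}-\I_{\{t>2T/b\}}\int f_t\la v,\nabla\eta_t^2\ra\,\d x.$$
To estimate the last integral, drop the index $t$ and consider
$$I=\iint(f(x+z)-f(x))\,\eta(x)\eta(x+z)\la\e,z\ra\,\nu'(\d z)\,\d x.$$
As $\nu'$ is even and has bounded support, a change of variables and Taylor's formula give
$$\theta I=-2\theta\iint f(x)\eta(x)\eta(x+z)\la\e,z\ra\,\nu'(\d z)\,\d x=-\int f\la v,\nabla\eta^2\ra\,\d x+O(\theta L\ell^{-2}).$$
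Write $\eta(x)\eta(x+z)$ as the minimum of the two factors times their maximum. The maximum has $L^2(\d x)$-norm at most $1+C/\ell$. Hence $|I|\le(1+C/\ell)\sigma W$ by the Cauchy--Schwarz inequality. Since $\theta L\to0$, we arrive at
\begin{equation}\label{eq:F}
F'(t)\ge\tfrac12W_t^2-\big(\theta\sigma\I_{\{t>2T/b\}}+C\ell^{-1}\big)W_t-C\ell^{-2}.
\end{equation}
Minimize the right side in $W_t$ and integrate from $t$ to $T$. This yields
$$F(t)\le\tfrac12T'\theta^2\sigma^2+o(L)=(\gamma+o(1))L,\qquad0\le t\le T.$$
On $[T/b,2T/b]$, \eqref{eq:F} gives $W_t^2\le4F'(t)+C\ell^{-2}$. So there is $s=s_n$ in this interval with $W_s^2\le CL/T$.

At this time $\eta_s^2$ is a constant multiple of $\ell^{-d}$ on $B(0,\ell+r_0)$. The mean of $f_s$ over $B(0,\ell)$ is at most $F(s)/\sqrt\gamma\le(\sqrt\gamma+o(1))L$. By Lemma \ref{lem:ineq}(2) with $R=\ell$ and $r=r_0$, its variance over this ball is at most $C\ell^2W_s^2\le C\ell^2L/T$. Chebyshev's inequality gives
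$$|\{f_s>L-\log2\}\cap B(0,\ell)|\le\frac{C\ell^{d+2}}{TL}=CT^{d/2}L^{-1/2}.$$
By both parts of Lemma \ref{lem:rev}(3), $\Pp(f_s(X_s)\le L-\log2)\to1$. Finally, $f_s\le L-\log2$ implies $P_{T-s}\I_H\ge e^{-L}$. This proves \eqref{eq:claim}.
\end{proof}

\subsection{Examples where the LIL fails}

A bounded second moment allows each point to have long jumps at a few scales only. The scale may, however, grow with the distance from the origin.

\begin{proof}[Proof of Theorem {\rm\ref{thm:opt}}]
For $k\ge3$, put $w_k=4^k\Phi_0(2^{k+2})$. This sequence is bounded, and $\sum_kw_k/\log k=\infty$. Choose $\ep_k\in[1/k,1]$ tending to zero so slowly that $\sum_k\ep_k^3w_k/\log k=\infty$. Set $b_k=2^k/\sqrt{\log k}$, $\rho_k=\ep_kb_k$ and
$$A_k=\{\ep_k\rho_k\le|x|\le\rho_k/\ep_k\},\qquad B_k=\{2\cdot2^k\le|x|<3\cdot2^k\}.$$
For a small constant $c_0>0$, define
$$N(x,\d z)=\Big(\I_{\{|z|<1\}}+c_0\sum_{k\ge3}\ep_kw_k2^{-k(d+2)}n_k(x,z)\Big)\,\d z,$$
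where
$$n_k(x,z)=\begin{cases}\I_{A_k}(x)\I_{B_k}(z)&\text{in case (M)},\\ \I_{A_k}(x)\I_{B_k}(x+z)+\I_{B_k}(x)\I_{A_k}(x+z)&\text{in case (S)}.\end{cases}$$
The $k$th term produces jumps with length in $[2^k,2^{k+2}]$. Their total rate at $x$ is at most $Cc_0\ep_k\Phi_0(2^{k+2})(\I_{A_k}+\I_{B_k})(x)$. On $A_k$ we have $\ep_k\le(|x|/b_k)^{1/2}\le1$. The numbers $b_k$ grow geometrically and the sets $B_k$ are disjoint. Therefore $\sum_k\ep_k(\I_{A_k}+\I_{B_k})\le C$. It follows that the second moment is bounded, and that $\Phi\le\Phi_0$ on $[1,\infty)$ if $c_0$ is small. The total jump rate is bounded, so $N$ determines a Markov process. It is a martingale in case (M), since $N(x,\cdot)$ is even, and it is symmetric in case (S).

Let $\xi_k$ be the fraction of the time interval $[\rho_k^2,2\rho_k^2]$ that $X$ spends in $A_k$. We claim that $\Ee\xi_k\to1$. In case (S) this follows from Lemma \ref{lem:rev}(3). In case (M), the bound $\Ee|X_t-X_0|^2\le Ct$ takes care of the outer radius. For the inner radius, let $f$ be the even convex function on $\R$ with $f(0)=0$ and $f''=\I_{[-\ep_k\rho_k-1,\ep_k\rho_k+1]}$. The generator applied to $f(\la\e_1,\cdot\ra)$ is non-negative everywhere and at least $c$ on $B(0,\ep_k\rho_k)$. Hence
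$$\Ee\int_0^{2\rho_k^2}\I_{\{|X_t|<\ep_k\rho_k\}}\,\d t\le C\,\Ee f(\la\e_1,X_{2\rho_k^2}\ra)\le C(\ep_k\rho_k+1)\rho_k=o(\rho_k^2).$$
This proves the claim.

Now count, over all $k$, the jumps during $[\rho_k^2,2\rho_k^2]$ which start in $A_k$ and have $n_k(X_{t-},\Delta X_t)=1$. No jump is counted twice, because the $B_k$ are disjoint. The total mass of the compensator of this counting process is at least
$$c\sum_k\ep_kw_k4^{-k}\rho_k^2\,\xi_k=c\sum_k\frac{\ep_k^3w_k}{\log k}\,\xi_k,$$
which is a.s.\ infinite by \eqref{eq:sum}. So such jumps occur for infinitely many $k$. A jump counted for the index $k$ has length at least $2^k$ and occurs at a time $t$ with $\phi(t)\le C\rho_k\sqrt{\log k}=C\ep_k2^k$. Therefore $\limsup_{t\to\infty}|X_t|/\phi(t)=\infty$.
\end{proof}

\end{document}
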